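\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\title{A Short Proof of Smoothed Efficiency\\ for Network Coordination Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding a pure Nash equilibrium of a network coordination game is PLS-complete,
but better-response dynamics find one quickly once the payoffs are perturbed.
For $n$ players, $k$ strategies per player and payoff densities at most $\phi$,
Boodaghians, Kulkarni and Mehta bounded the number of steps by
$(nk\phi)^{O(k)}$ on the complete graph and by $\phi\,(nk)^{O(k\log(nk))}$ on
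any graph, with high probability and in expectation. We give a short,
self-contained proof of these bounds. It counts the moves in which a player
returns to an earlier strategy. It needs one matrix and one union bound, with
no division of sequences into cases and no rounding of payoffs.

The proof also gives more on the complete graph. The bound becomes linear in
$\phi$, and one further lemma gives $\phi\,(nk)^{O(\log(nk))}$, which is
quasi-polynomial even when $k$ is part of the input.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

In a potential game, a pure Nash equilibrium can be found by letting the
players improve their payoffs one at a time until nobody can. This process may
be exponentially long, and for many families of games the search problem is
complete for the local-search class PLS \cite{JPY88,SY91,FPT04}. One such family
is that of network coordination games \cite{CD11}. Here the players are the
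vertices of a graph, and each edge pays the same amount to its two endpoints.

The hard instances do not survive a small perturbation. Boodaghians, Kulkarni
and Mehta \cite{BKM} proved that, for perturbed payoffs and a constant number of
strategies, the process takes polynomially many steps on the complete graph and
quasi-polynomially many on any graph. Their proof for the complete graph sorts
sequences of moves into three cases, each with its own rank bound and its own
union bound.

\paragraph{Question.} Does one short argument cover all improving sequences, for
every number of strategies?

\medskip
We give such an argument. It uses only elementary linear algebra, and every
lemma it needs is proved here.

\paragraph{Smoothed Analysis.} In the model of Spielman and Teng \cite{ST04}, an
adversary chooses an instance and its numerical data are then perturbed at
random. We use the version in which the adversary chooses a density, bounded by
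$\phi$, for each number. For local max-cut, Etscheid and R\"oglin \cite{ER17}
proved in this model that local search takes quasi-polynomial time on any graph.
Angel, Bubeck, Peres and Wei \cite{ABPW17} proved that it takes polynomial time
on the complete graph. The analysis in \cite{BKM} builds on both papers, and so
does ours.

\paragraph{Summary of Our Results.} Let $T$ be the length of the longest
improving sequence of the game. Our main result, Theorem~\ref{thm:poly}, is that
on the complete graph
\[
\Pr[T\ge\tau]\ \le\ \frac{8n^3k\,(nk^2)^{4k}\,\phi}{\tau}
\qquad\text{for all }\tau>0.
\]
This implies the main theorem of \cite{BKM} and makes the dependence on $\phi$
linear. The same tools give their bound for arbitrary graphs
(Theorem~\ref{thm:qpoly}) and their bounds in expectation
(Theorem~\ref{thm:exp}). We also show that on the complete graph the exponent
$O(k)$ can be replaced by $O(\log(nk))$ (Theorem~\ref{thm:many}); we know of no
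earlier bound of this form for better-response dynamics. The reductions that
form the second part of \cite{BKM} are a separate topic and are not treated here.

\subsection{Challenges and Techniques}

As in the papers above, we look for a block of consecutive moves whose gains
give many linearly independent forms in the payoffs. Such a block is unlikely to
gain little, and this must outweigh a union bound over all blocks. We organize
the argument around \emph{returns}, the moves in which a player goes back to a
strategy she has played before. Comparisons below are with the arXiv version of
\cite{BKM}.

\begin{itemize}
\item \textbf{Rank analysis.} Each return has a \emph{cyclic sum}, which records
what the player has gained by her own moves since she left that strategy. We use
the rank $\rho$ of these sums and no other rank. Choosing a basis of rows shows
that at most $2\rho$ players make a return. This replaces the auxiliary digraph
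and the search trees of \cite{BKM}.

\item \textbf{Critical blocks.} In a shortest block in which at least half of the
moves are returns, the players who never return make at most $2\rho$ moves. The
reason is that each of their moves makes unused payoff entries available to the
other players. In \cite{BKM} this observation is applied to single moves. That
requires a player who never moves, and a separate case when there is none. We
apply it to the cyclic sums, where no such player is needed. The two bounds by
$2\rho$ are then added, so it does not matter which kind of player is in the
majority.

\item \textbf{Union bound.} Cyclic sums do not depend on the players who never
move. Since we use nothing else, it is enough to count lists of moves. We do not
have to round the influence of those players, as \cite{ABPW17,BKM} do. Grouping
the lists by rank gives a tail of order $1/\tau$, which can be summed directly to
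bound the expectation.
\end{itemize}

\subsection{Related Work}

The closest works are \cite{ER17,ABPW17,BKM} and the paper of Bibak, Carlson and
Chandrasekaran \cite{BCC21}, and we take several ideas from them. From
\cite{ER17} come the cancellation of non-moving vertices, the bound on the rank
by half the number of repeating vertices, and the search for a good block among
logarithmically many scales. From \cite{ABPW17} come critical blocks, cutting at
non-repeating vertices, and combining the two resulting rank bounds. Cyclic sums
for more than two strategies appear in both \cite{BKM} and \cite{BCC21}, and
cutting at non-repeating players appears in \cite{BKM}.

For max-cut and max-$3$-cut on complete graphs, \cite{BCC21} already works only
with cancelled vectors and so avoids rounding. Its rank bound for max-cut goes
through an auxiliary acyclic digraph with an ordering condition on each
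neighborhood. Our contribution is a direct proof of the required rank bound for
games with any number of strategies, and the shorter analysis that results.

\paragraph{Other smoothed bounds.} Chen, Guo, Vlatakis-Gkaragkounis, Yannakakis
and Zhang \cite{CGVYZ20} improved the bound for arbitrary graphs to
$\phi\,n^{O(\sqrt{\log n})}$ for max-cut and binary constraint satisfaction.
Giannakopoulos, Grosz and Melissourgos \cite{GGM24} proved polynomial bounds for
network coordination games of constant degree, and for those of logarithmic
degree when $k$ is constant.

\paragraph{Many strategies.} For $k$ in the input, \cite{BKM} reduces the problem
to max-cut with two flips per step. Chen, Guo, Vlatakis-Gkaragkounis and
Yannakakis \cite{CGVY23} proved a bound of $\phi\,n^{O(\log^{10}n)}$ for that
local search on complete graphs. Theorem~\ref{thm:many} concerns the
better-response dynamics themselves and uses no reduction.

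\section{Game Model and Smoothed Analysis}

\subsection{Network Coordination Games}

A game is given by a graph $G=(V,E)$ on $n\ge2$ players, a strategy set
$[k]=\{1,\dots,k\}$ with $k\ge2$, and a payoff $A_{uv}(i,j)\in[-1,1]$ for each
edge $uv$ and each $i,j\in[k]$. We identify $A_{vu}(j,i)$ with $A_{uv}(i,j)$ and
regard $A$ as a vector with $|E|k^2$ \emph{entries}. A profile
$\sigma\in[k]^V$ \emph{uses} the entries $A_{uv}(\sigma_u,\sigma_v)$ for
$uv\in E$, and each player receives the sum of the used entries on her edges.
Let $\chi(\sigma)$ be the $0$--$1$ vector marking the used entries, and put
\[
\Phi(\sigma)=\ip{\chi(\sigma),A}=\sum_{uv\in E}A_{uv}(\sigma_u,\sigma_v).
\]
When one player changes strategy, her payoff and $\Phi$ change by the same
amount. The pure Nash equilibria are therefore the local maxima of $\Phi$.

\paragraph{Better-Response Algorithm.} A \emph{sequence} of length
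$\ell(S)=\ell\ge0$ is a list of profiles $S=(\sigma^0,\dots,\sigma^\ell)$ in which
consecutive profiles differ in exactly one player. The step from $\sigma^{t-1}$
to $\sigma^t$ is \emph{move} $t$. The sequence is \emph{improving} if every move
strictly increases $\Phi$, and its \emph{gain} is
$\Phi(\sigma^\ell)-\Phi(\sigma^0)$. The better-response (BR) algorithm follows an
improving sequence, chosen in any way, until it reaches an equilibrium.

\subsection{The Smoothed Model}

The graph is fixed, and the entries of $A$ are independent random variables on
$[-1,1]$, each with density at most $\phi$. Necessarily $\phi\ge1/2$. Let $T$ be
the maximum length of an improving sequence, over all starting profiles. Then
$T$ bounds every execution of the BR algorithm, even if the start and the moves
are chosen by an adversary who knows $A$.

\section{Overview of Our Results and Techniques}

This section gives the definitions and the formal statements. The proofs are in
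Appendices~\ref{app:br} and~\ref{app:exp}.

\subsection{The Rank Framework}

The randomness enters through one standard fact.

\begin{lem}[\cite{Rog08,ER17}]\label{lem:density}
If $\alpha_1,\dots,\alpha_d$ are linearly independent integer vectors and
$\epsilon>0$, then
\[
\Pr\big[\ip{\alpha_i,A}\in(0,\epsilon]\text{ for all }i\big]\le(\phi\epsilon)^d.
\]
\end{lem}

We apply it to vectors that can be described with $O(\log(nk))$ bits per move of
a block. If their rank is at least a $1/\kappa$ fraction of the length of the
block, the union bound succeeds with $\epsilon=\phi^{-1}(nk)^{-O(\kappa)}$. The
task is to find such blocks with $\kappa$ small.

\subsection{Notation}

Let $S=(\sigma^0,\dots,\sigma^\ell)$ be a sequence. A \emph{block} of $S$ is a
contiguous part $(\sigma^a,\dots,\sigma^b)$ with $a\le b$. A block is a sequence
in its own right, and the following notions are always taken relative to the
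sequence or block in question.

\begin{defn}[Returns]
Move $t$ is a \emph{return} if the moving player adopts a strategy that she plays
in one of $\sigma^0,\dots,\sigma^{t-1}$. A player is \emph{repeating} if she makes
a return. We write $z(S)$ for the number of returns and $r(S)$ for the number of
repeating players.
\end{defn}

Each player makes at most $k-1$ moves that are not returns. Hence
\begin{equation}\label{eq:half}
z(S)\ge\ell(S)/2\qquad\text{whenever }\ell(S)\ge2nk.
\end{equation}

\begin{defn}[Cyclic sums]
Put $L_t=\chi(\sigma^t)-\chi(\sigma^{t-1})$, so that $\ip{L_t,A}$ is the gain of
move $t$. Suppose that move $t$ is a return of player $u$ to strategy $j$, and let
$s<t$ be the last move in which $u$ left $j$. The \emph{cyclic sum} of this return
is
\[
C_t=\sum_{\substack{s\le a\le t\\ u\text{ makes move }a}}L_a .
\]
We write $\rho(S)$ for the rank of all the cyclic sums of $S$, and $\rho_u(S)$ for
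the rank of those of player $u$. For a positive integer $\kappa$, we call $S$
\emph{$\kappa$-rich} if $1\le\ell(S)\le\kappa\,\rho(S)$.
\end{defn}

\subsection{Smoothed Polynomial Complexity on Complete Graphs}

\begin{thm}\label{thm:poly}
If $G$ is complete, then for every $\tau>0$,
\[
\Pr[T\ge\tau]\le 8n^3k\,(nk^2)^{4k}\,\phi/\tau .
\]
In particular, for every constant $c>0$, with probability at least
$1-(nk\phi)^{-c}$ every execution of the BR algorithm reaches a pure Nash
equilibrium within $(nk\phi)^{O(k)}$ steps.
\end{thm}

The proof finds a $4k$-rich block in every improving sequence of length $2nk$. We
take a shortest block in which at least half of the moves are returns, and cut it
at the moves of the non-repeating players. By minimality, the pieces cannot
account for all the returns. Each remaining return uses a payoff entry for the
first time, and so raises the rank.

For example, let $k=2$ and let the moving players be $u,w,v,u,w,u$. The last three
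moves are returns. Cutting at the move of $v$ leaves the pieces $u,w$ and $u,w,u$,
which account only for the last return. In each of the other two returns, the
original strategy of the moving player meets the new strategy of $v$ for the first
time.

\subsection{Smoothed Quasi-polynomial Complexity}

Throughout, put $h=\lceil\log_2(2nk)\rceil$. Repeated halving in place of
minimality gives the next two bounds.

\begin{thm}\label{thm:qpoly}
For every graph $G$ and every $\tau>0$,
\[
\Pr[T\ge\tau]\le 16n^3k\,(nk^2)^{4kh}\,\phi/\tau .
\]
In particular, for every constant $c>0$, we have
$T\le\phi\,(nk)^{O(k\log(nk))}$ with probability at least $1-(nk)^{-c}$.
\end{thm}

\begin{thm}\label{thm:many}
If $G$ is complete, then for every $\tau>0$,
\[
\Pr[T\ge\tau]\le 16n^3k\,(nk^2)^{4h}\,\phi/\tau .
\]
\end{thm}

Summing the tails gives the bounds in expectation.

\begin{thm}\label{thm:exp}
On every graph, $\mathbb E[T]\le\phi\,(nk)^{O(k\log(nk))}$. On the complete graph,
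$\mathbb E[T]\le\phi\,(nk)^{O(\min\{k,\,\log(nk)\})}$.
\end{thm}

\phantomsection
\appendix

\section{Analysis of the BR Algorithm}\label{app:br}

We first show, for any graph, that rich blocks give a bound on $T$. We then find
the rich blocks.

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Choose $d$ coordinates on which the rows $\alpha_1,\dots,\alpha_d$ form a
nonsingular matrix $D$, and condition on the other entries of $A$. The $d$ chosen
entries have joint density at most $\phi^d$. The event confines them to a
translate of $D^{-1}(0,\epsilon]^d$, whose volume is
$\epsilon^d/|\det D|\le\epsilon^d$ because $D$ is integral.
\end{proof}

\begin{lem}\label{lem:tail}
Let $N$ and $\kappa$ be positive integers. Suppose that, for every $A$, every
improving sequence of length $N$ contains a $\kappa$-rich block. Then for all
$\tau>0$,
\[
\Pr[T\ge\tau]\le4Nn^2(nk^2)^\kappa\phi/\tau .
\]
\end{lem}

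\begin{proof}
Record each move as a triple (player, old strategy, new strategy). We claim that
the list of triples of a sequence determines its cyclic sums. The list determines
the strategy, at every time, of each player who moves at least once. It therefore
determines the returns, and the cyclic sums on all edges between such players. If
a player $w$ never moves, then a cyclic sum of $u$ vanishes on the edge $uw$: the
terms telescope, and $u$ ends at the strategy where she began. A cyclic sum of $u$
also vanishes on edges not incident to $u$. This proves the claim.

There are fewer than $nk^2$ triples, and a $\kappa$-rich sequence of rank $d$ has
at most $\kappa d$ moves. Padding with a blank symbol, we see that such sequences
have at most $(nk^2)^{\kappa d}$ different lists. Fix $d$ independent cyclic sums
for each list. In an improving sequence of gain at most $\epsilon$, every
$\ip{C_t,A}$ lies in $(0,\epsilon]$, since it is a sum of gains of distinct moves.
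With $x=(nk^2)^\kappa\phi\epsilon$, Lemma~\ref{lem:density} now gives
\begin{equation}\label{eq:union}
\Pr[\text{some $\kappa$-rich sequence is improving with gain at most }\epsilon]
\le\min\Big\{1,\sum_{d\ge1}x^d\Big\}\le2x.
\end{equation}

For $\tau<N$ the asserted bound exceeds $1$, so let $\tau\ge N$. An improving
sequence of length at least $\tau$ has gain at most $2|E|\le n^2$, and it contains
$\lfloor\tau/N\rfloor\ge\tau/(2N)$ blocks of length $N$ with no moves in common.
One of them has gain at most $\epsilon=2Nn^2/\tau$, and so does the $\kappa$-rich
block inside it. Apply \eqref{eq:union}.
\end{proof}

\begin{lem}\label{lem:players}
Every improving sequence $S$ satisfies $r(S)\le\sum_u\rho_u(S)\le2\rho(S)$.
\end{lem}

\begin{proof}
Each cyclic sum is nonzero, because its inner product with $A$ is positive. This
gives the first inequality. For the second, form the matrix whose columns are the
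cyclic sums, and keep only $\rho(S)$ rows that span its row space. This does not
change the rank of any set of columns. The columns of player $u$ vanish outside
the edges at $u$, so at least $\rho_u(S)$ of the kept rows belong to edges at $u$.
Each row is counted in this way by at most two players.
\end{proof}

\subsection{The Polynomial Bound for Complete Graphs}

\begin{lem}\label{lem:main}
If $G$ is complete, every improving sequence of length $2nk$ contains a $4k$-rich
block.
\end{lem}

\begin{proof}
Let $S$ be a shortest block of positive length with $z(S)\ge\ell(S)/2$. One exists
by \eqref{eq:half}. Write $S=(\sigma^0,\dots,\sigma^\ell)$ and $\rho=\rho(S)$. The
first move is not a return, so $\ell\ge2$. Deleting the last move loses at most one
return, so minimality gives $2(z(S)-1)<\ell-1$, that is, $2z(S)\le\ell$. Hence
\begin{equation}\label{eq:critical}
z(S)=\ell/2,\qquad\text{and}\qquad z(B)\le\ell(B)/2\ \text{ for every block $B$ of $S$.}
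\end{equation}

\emph{Cutting the block.} Let $t_1<\dots<t_m$ be the moves made by the
non-repeating players of $S$, and put $t_0=0$ and $t_{m+1}=\ell+1$. The other
$\ell-m$ moves, which include all the returns, are divided among the blocks
\[
B_i=(\sigma^{t_i},\dots,\sigma^{t_{i+1}-1}),\qquad 0\le i\le m.
\]
Call a return of $S$ \emph{long} if it is not a return of the block $B_i$ that
contains it. By \eqref{eq:critical}, the number of long returns is at least
\[
z(S)-\sum_{i=0}^m z(B_i)\ \ge\ \frac\ell2-\frac{\ell-m}2\ =\ \frac m2 .
\]

\emph{Each long return raises the rank.} Let move $t$ be a long return in $B_i$, of
player $u$ to strategy $j$. Then $i\ge1$, since $B_0$ starts where $S$ does. Say
that in move $t_i$ player $v$ adopts strategy $b$. As $v$ is non-repeating, she is
different from $u$, she does not play $b$ before $\sigma^{t_i}$, and she plays $b$
throughout $B_i$. As the return is long, $u$ does not play $j$ in
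$\sigma^{t_i},\dots,\sigma^{t-1}$. The edge $uv$ exists because $G$ is complete, and
so $\sigma^t$ is the first profile of $S$ that uses the entry $A_{uv}(j,b)$.

The coordinate of this entry is therefore $1$ in $L_t$ and $0$ in $L_1,\dots,L_{t-1}$.
Consequently it is $1$ in $C_t$ and $0$ in every earlier cyclic sum. The cyclic sums
of the long returns are thus linearly independent, and $m\le2\rho$.

\emph{Counting the other moves.} By \eqref{eq:critical}, exactly $\ell/2$ moves of
$S$ are not returns. The non-repeating players make $m$ of them, and each repeating
player makes at most $k-1$. By Lemma~\ref{lem:players},
\[
\ell/2\ \le\ m+(k-1)\,r(S)\ \le\ 2\rho+2(k-1)\rho\ =\ 2k\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Apply Lemma~\ref{lem:tail} with $N=2nk$ and $\kappa=4k$. For the last assertion,
take $\tau=8n^3k(nk^2)^{4k}\phi\cdot(nk\phi)^c$. This is $(nk\phi)^{O(k)}$, since
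$nk\ge4$ and $\phi\ge1/2$ give $nk\phi\ge\sqrt{nk}$.
\end{proof}

\subsection{The Quasi-polynomial Bound for Arbitrary Graphs}

Let $q(S)$ be the number of pairs $(u,j)$ such that $u$ makes a return to $j$ in
$S$. Recall that $2nk\le2^h<4nk$.

\begin{lem}\label{lem:halving}
Every sequence $S$ of length $2^h$ has a block $B$ with $1\le\ell(B)\le2h\,q(B)$.
\end{lem}

\begin{proof}
Let a block $B$ have halves $B'$ and $B''$. A return of $B$ that is not a return of
its own half lies in $B''$, and it is the first time in $B''$ that its player plays
that strategy. There is at most one such move for each pair counted by $q(B)$, so
\[
z(B)\le z(B')+z(B'')+q(B).
\]
Halve $S$ repeatedly down to single moves, which have no returns. With
\eqref{eq:half}, this gives $2^{h-1}\le z(S)\le\sum_Bq(B)$, where the sum is over
the blocks that were halved. Their lengths add up to $h2^h$, so one of them has
$q(B)\ge\ell(B)/(2h)$.
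\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qpoly}]
By Lemma~\ref{lem:players}, an improving block has $q(B)\le k\,r(B)\le2k\rho(B)$. In
an improving sequence, the block given by Lemma~\ref{lem:halving} is therefore
$4kh$-rich. Apply Lemma~\ref{lem:tail} with $N=2^h$ and $\kappa=4kh$. For the last
assertion, take $\tau=16n^3k(nk^2)^{4kh}\phi\cdot(nk)^c$.
\end{proof}

\subsection{Complete Graphs with Many Strategies}

This subsection is not needed for the results of \cite{BKM}. It removes the factor
$k$ from the preceding proof when $G$ is complete.

\begin{lem}\label{lem:pairs}
If $G$ is complete, every improving sequence $S$ satisfies $q(S)\le2\rho(S)$.
\end{lem}

\begin{proof}
Let move $t$ be the first return of $u$ to $j$. We show that $L_t$ is not in the span
of the vectors $L_a$ of the earlier moves of $u$. That span contains $C_t-L_t$ and
all earlier cyclic sums of $u$, so $C_t$ is then independent of those sums. Hence
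$\rho_u(S)$ is at least the number of strategies to which $u$ returns, and
Lemma~\ref{lem:players} finishes the proof.

Restrict all vectors to the entries $A_{uv}(j,b)$ with $v\ne u$ and $b\in[k]$. If
$\sigma_u=j$, then $\chi(\sigma)$ restricts to a $0$--$1$ vector with $n-1$ ones,
which determines $\sigma$ because $G$ is complete. Otherwise it restricts to zero.
Before move $t$, player $u$ plays $j$ during a single interval of profiles. Let $x$
and $y$ be the restrictions of $\chi$ at the first and last profiles of this
interval. Each earlier move of $u$ restricts to $0$, $x$ or $-y$. The vector $L_t$
restricts to a $0$--$1$ vector $w$ with $n-1$ ones, and $w\notin\{x,y\}$ because an
improving sequence does not repeat a profile.

Suppose that $w=\lambda x+\mu y$. Summing coordinates gives $\lambda+\mu=1$. If
$x=y$, then $w=x$. If $x\ne y$, a coordinate where they differ shows that
$\lambda\in\{0,1\}$. Either way $w\in\{x,y\}$, a contradiction.
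\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By Lemmas~\ref{lem:halving} and~\ref{lem:pairs}, every improving sequence of length
$2^h$ contains a $4h$-rich block. Apply Lemma~\ref{lem:tail} with $N=2^h$ and
$\kappa=4h$.
\end{proof}

\section{Expected Running Time}\label{app:exp}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
An improving sequence does not repeat a profile, so $T<k^n$. Each of
Theorems~\ref{thm:poly}, \ref{thm:qpoly} and~\ref{thm:many} has the form
$\Pr[T\ge\tau]\le M/\tau$, and hence gives
\[
\mathbb E[T]=\sum_{\tau=1}^{k^n}\Pr[T\ge\tau]\le M(1+n\ln k).
\]
Substituting the three values of $M$ proves the theorem.
\end{proof}

\end{document}
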